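\documentclass[preprint,aps,prd,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bmm}{\mathbf{m}}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}
\begin{document}
\title{Thermodynamic Curvature of the BTZ Black Hole from Modular Invariance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Ruppeiner curvature of the Ba\~nados-Teitelboim-Zanelli (BTZ) black
hole is derived from the full partition function of its statistical
model, a unitary and modular invariant conformal field theory. The
classical geometry is known to be flat. We prove that, for a strictly
sparse light spectrum, the semiclassical limit of the exact geometry is
flat for mean mass $M>\sqrt{1+J^2/l^2}$, but has the universal curvature
$-1/2$ below this curve. The latter region contains the whole extremal
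line. The proof shows that on the Hawking-Page line the partition
function is the sum of two saddles up to an exponentially small error. At
fixed central charge, the geometry is flat if and only if the partition
function factorizes into left and right movers. With a twist gap, the
curvature of large black holes is negative and exponentially small, and
we obtain it uniformly into the near-extremal region. When the lowest
twist is isolated, the effective dimension there crosses over from two to
one at the Schwarzian scale.
\end{abstract}

\maketitle

\section{Introduction}

A black hole carries an entropy and radiates at a definite temperature
\cite{Bek,Haw}, so one may ask what its thermal fluctuations reveal about
its microstates. Ruppeiner's geometry \cite{Rup} was designed for such
questions. Its metric is the negative Hessian of the entropy, and its
scalar curvature $\Re$ is usually read as a correlation volume. The BTZ
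black hole \cite{BTZ} is a good place to test this reading, because the
form of its statistical model is known. It is a two-dimensional conformal
field theory (CFT) of central charge $c=3l/2G$ \cite{BH,Stro}.

Cai and Cho \cite{CC} first computed the thermodynamic curvature of this
black hole. They found $\Re\sim1/T$ near extremality, and inferred a
critical point with effective spatial dimension one. Their line element
omits the mixed derivative $\partial_M\partial_JS$. \AA man, Bengtsson
and Pidokrajt \cite{ABP} showed that the complete classical metric is
flat. Sarkar, Sengupta and Tiwari \cite{SST} extended the flatness to
Chern-Simons and higher derivative terms. They also found a nonzero
curvature, far from extremality, for a logarithmically corrected
microcanonical entropy. Nonzero curvatures result as well from another
choice of metric \cite{QS} or from a fluctuating cosmological constant
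\cite{GB}. All these works start from an entropy formula for the black
hole branch alone.

Much has meanwhile been learned about the full partition function.
Hartman, Keller and Stoica (HKS) \cite{HKS} showed that a sparse light
spectrum fixes the free energy at large $c$. Dey, Pal and Qiao \cite{DPQ}
proved this for all left and right temperatures off the Hawking-Page
line, and the leading term is now also known on the line \cite{PR}. The
curvature, however, needs three derivatives of the free energy. The
estimates of \cite{HKS,DPQ} degenerate on the line, and we shall see that
an open set of masses and spins is mapped onto it. For spectra with a
large gap, Collier, Kravchuk, Lin and Yin \cite{CKLY} found numerical
evidence that the vacuum character supplies half of the partition
function at the self-dual temperature.

Here we obtain the missing estimate and determine the curvature of the
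exact Gibbs entropy. We use the units $8G=1$ and the sign convention of
\cite{CC}, in which a Bose gas has $\Re<0$. Let $M$ and $J=lj$ be the
mean mass and angular momentum. Our main result is that, under the
sparseness condition (\ref{sparse}) below, as $c\to\infty$ at fixed $M$
and $j$,
\begin{equation}
\label{main}
\Re=\begin{cases}
O(c^{-2}), & M>\sqrt{1+j^2},\\[2pt]
-\frac12+O(c^{-1}), & |j|-1<M<\sqrt{1+j^2}.
\end{cases}
\end{equation}
Apart from the dividing curve, these regions fill the interior of the
wedge allowed by unitarity. The extremal line $M=|j|$ lies in the second
one, where black holes coexist with thermal anti-de Sitter (AdS) space.
The curvature there neither diverges nor vanishes. We also find the
crossover functions at both ends of the transition, and the curvature of
large black holes at fixed $c$.

Section II collects the curvature formulas. In section III we describe
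the statistical model, derive its thermodynamic potential on the
Hawking-Page line, and locate the extremal line in its phase diagram. The
curvature and the effective dimension are computed in section IV, and
section V discusses their meaning and limitations.

\section{Geometrical Method for a Quantum System}

Consider two commuting charges $\bE=(E_1,E_2)$, and let
\begin{equation}
\psi(\beta)=\ln Z(\beta)=\ln\mathrm{Tr}\,e^{-\beta\cdot\bE},
\qquad\beta=(\beta_1,\beta_2).
\end{equation}
The entropy of the Gibbs state,
${\cal S}=\psi+\beta\cdot\langle\bE\rangle$, is the Legendre transform of
$\psi$. Its Ruppeiner metric is therefore exactly
\begin{equation}
ds^2_{\rm R}=-\frac{\partial^2{\cal S}}
{\partial\langle E_\mu\rangle\,\partial\langle E_\nu\rangle}\,
d\langle E_\mu\rangle\,d\langle E_\nu\rangle
=\frac{\partial^2\psi}{\partial\beta_\mu\partial\beta_\nu}\,
d\beta_\mu\,d\beta_\nu .
\end{equation}
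This is the covariance matrix of the charges. It requires no
thermodynamic limit, and it has been used in this way for finite Ising
models \cite{BR}. In our convention $\Re$ is $-2$ times the Gaussian
curvature, and it is given by the standard formula \cite{JM}
\begin{equation}
\label{det}
\Re=\frac{1}{2g^2}
\begin{vmatrix}
\psi_{11}&\psi_{12}&\psi_{22}\\
\psi_{111}&\psi_{112}&\psi_{122}\\
\psi_{112}&\psi_{122}&\psi_{222}
\end{vmatrix},
\qquad g=\psi_{11}\psi_{22}-\psi_{12}^2 .
\end{equation}
The subscripts may denote derivatives along any two independent constant
vectors. We reserve $1$ and $2$ for the vectors $(-\beta_1,0)$ and
$(0,-\beta_2)$, frozen at the point of evaluation. In terms of
\begin{equation}
\beta'=(x,y)=(4\pi^2/\beta_1,\;4\pi^2/\beta_2),
\end{equation}
$n$ subscripts $1$ then act as
$x\partial_x(x\partial_x+1)\cdots(x\partial_x+n-1)$, and likewise for $2$
and $y$.

We shall often meet a nearly additive potential,
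$\psi=f(\beta_1)+\bar f(\beta_2)+\varphi$. Put $v=f_{11}$ and
$\lambda=f_{111}/f_{11}$, and define $\bar v,\bar\lambda$ similarly.
Suppose that $v,\bar v>0$, that $\lambda,\bar\lambda$ are bounded, and
that all second and third derivatives of $\varphi$ are at most
$\delta\min(v,\bar v)$ in modulus, with $\delta$ small. After division by
$v$ and $\bar v$, the outer columns in (\ref{det}) are
$(1,\lambda,0)+O(\delta)$ and $(1,0,\bar\lambda)+O(\delta)$. The
determinant is linear in the middle column, so
\begin{equation}
\label{lin}
\Re=\frac{\bar\lambda\varphi_{112}+\lambda\varphi_{122}
-\lambda\bar\lambda\varphi_{12}+O(\delta\mu)}{2v\bar v},
\qquad\mu=|\varphi_{12}|+|\varphi_{112}|+|\varphi_{122}| .
\end{equation}
In particular, an additive potential gives a flat metric.

\section{Ruppeiner Metric of BTZ Black Hole at Finite Central Charge}

\subsection{BTZ Black Hole and Its Statistical Model}

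A BTZ black hole with horizon radii $r_\pm$ has $M=(r_+^2+r_-^2)/l^2$ and
$J=2r_+r_-/l$, where we give $r_-$ the sign of $J$. Write $k=c/24=l/2$.
The left and right moving energies are $E_1=k(M-j)$ and $E_2=k(M+j)$, and
their conjugate temperatures are fixed by
\begin{equation}
\label{xy}
x=\frac{2\pi(r_+-r_-)}{l}=2\pi\sqrt{M-j},\qquad
y=\frac{2\pi(r_++r_-)}{l}=2\pi\sqrt{M+j}.
\end{equation}
The Bekenstein-Hawking entropy, the temperature and the angular velocity
are
\begin{equation}
\label{ST}
S=2k(x+y),\qquad T=\frac{xy}{2\pi^2l(x+y)},\qquad
\omega\equiv l\Omega_H=\frac{y-x}{y+x}.
\end{equation}
Since $S$ is a function of $E_1$ plus a function of $E_2$, the classical
metric is flat \cite{ABP}. Below, $S$, $T$ and $\omega$ always denote the
functions (\ref{ST}) of $\beta$.

The statistical model has a discrete spectrum of conformal weights
$\bh=(h,\bar h)$ with $h,\bar h\ge0$, and $\bE=\bh-(k,k)$. It contains a
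unique vacuum $(0,0)$, which is AdS space with $M=-1$, and the stress
tensor states $(2,0)$ and $(0,2)$. Its metric is thus positive definite.
The partition function converges for $\re\beta_1,\re\beta_2>0$ and is
modular invariant there,
\begin{equation}
\label{mod}
Z(\beta)=Z(\beta'),\qquad
Z(\beta)=e^{k(\beta_1+\beta_2)}\,\Theta(\beta),\qquad
\Theta(\beta)\equiv\sum e^{-\beta\cdot\bh}.
\end{equation}

The Hawking-Page transition \cite{HP} takes place on the line
$\beta_1\beta_2=4\pi^2$. Let $P=(a,b)$ be a point of this line, so that
$P'=(b,a)$, and put $N=k(a+b)$. We call a sequence of models with
$c\to\infty$ {\em strictly sparse} at $P$ if there are constants
$0<\epsilon<1$ and $B$ such that, for all large $c$,
\begin{equation}
\label{sparse}
\sum_{P\cdot\bE\le\epsilon}e^{-(1-\epsilon)P\cdot\bh}\le B,\qquad
\sum_{P'\cdot\bE\le\epsilon}e^{-(1-\epsilon)P'\cdot\bh}\le B .
\end{equation}
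For $a=b=2\pi$ this concerns only the states with
$h+\bar h\le c/12+\epsilon/2\pi$. HKS require the sum over these states
to be bounded at every inverse temperature above $2\pi$. We require it at
one inverse temperature slightly below $2\pi$. We assume (\ref{sparse})
for every $P$, although only one $P$ is needed for each $(M,j)$.

Such spectra exist. For all large $c$ and a small fixed $\kappa>0$,
Chang, Liu and Ma (Theorem 2.2 of \cite{CLM}) construct discrete modular
invariant spectra with positive integer multiplicities, in which every
nonvacuum Virasoro primary obeys
\[
h,\bar h\ge\frac{c-1}{24},\qquad h+\bar h\ge(1+\kappa)\frac{c-1}{12}.
\]
At any fixed $P$ and large $c$, only the vacuum and its descendants then
enter (\ref{sparse}), and their sum is bounded independently of $c$.

\subsection{Thermodynamic Potential on the Hawking-Page Line}

Split $Z=L+H$ into the light states, $P\cdot\bE\le\epsilon$, and the
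remaining heavy states. Let $Z=\tilde L+\tilde H$ be the same splitting
made with $P'$. The function $L(\beta)$ represents thermal AdS with its
excitations, and $\tilde L(\beta')$ represents the black hole. We shall
show that the remainder
\begin{equation}
\label{D}
D(\beta)\equiv Z(\beta)-L(\beta)-\tilde L(\beta')
=H(\beta)-\tilde L(\beta')=\tilde H(\beta')-L(\beta)
\end{equation}
is exponentially smaller than $Z$ in a fixed neighborhood of $P$. The
idea is to express $D$ as a positive sum over states of moderate positive
energy, once in each modular frame. Under a rescaling of $\beta$ the two
sums move in opposite directions, so both must be small. Constants in
this subsection depend only on $P$, $\epsilon$ and $B$.

We start with the argument of HKS, applied along the rays through $P$ and
$P'$. For $s>1$,
\[
H(sP)\le e^{-\epsilon(s-1/s)}Z(P/s)=e^{-\epsilon(s-1/s)}Z(sP'),
\qquad L(sP)\le Be^{sN}.
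\]
Adding these to the inequalities with $P$ and $P'$ exchanged gives
\begin{equation}
\label{hks}
\Theta(sP)+\Theta(sP')\le\frac{2B}{1-e^{-\epsilon(s-1/s)}} .
\end{equation}
At $s=1+1/N$ the right side is $O(N)$. The function $\Theta$ decreases in
each argument, and (\ref{mod}) gives
$\Theta(P/s)=e^{N(s-1/s)}\Theta(sP')$. Hence $\Theta(P)$ and $\Theta(P')$
are $O(N)$. Using the same identity again, we get
\begin{equation}
\label{apriori}
Z(\beta)\le CNe^{N(1+C\delta)}
\end{equation}
for real $\beta$ within a small distance $\delta$ of $P$ or $P'$.

Next let $\beta$ be complex with $|\beta-P|\le\delta$. For complex $z$
put $\beta_z=\beta+zP$ and $\eta=\delta+|z|^2$, so that
$\beta_z'=(1-z)P'+O(\eta)$ when $z$ is small. There is a constant
$C_1>0$ such that
\begin{align}
|H(\beta_z)|&\le CNe^{N(1+C_1\delta)} &&\text{for all }\re z\ge0,
\label{bH}\\
|\tilde L(\beta_z')|&\le Be^{N(1-\re z+C_1\eta)} &&\text{for small }z,
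\label{bL}\\
|D(\beta_z)|&\le CNe^{N(1+C_1\eta)} &&\text{for small }z. \label{bD}
\end{align}
The first bound follows from (\ref{apriori}), because heavy states have
$P\cdot\bE>0$. The second follows from (\ref{sparse}). Together they give
the third for $\re z\ge0$. For $\re z\le0$ we use the last form of $D$ in
(\ref{D}). There $\tilde H$ obeys the analogue of (\ref{bH}), with $-z$
and $O(\eta)$ in place of $z$ and $\delta$, while
$|L(\beta_z)|\le Be^{N(1+C\delta)}$.

With $\alpha=C_1+2$, introduce the smooth step function
\begin{equation}
w(E)=\int_{\re z>0}\frac{dz}{2\pi iz}\,e^{z(N/2-E)+\alpha Nz^2}
=\frac12\,\mathrm{erfc}\Big(\frac{E-N/2}{2\sqrt{\alpha N}}\Big),
\qquad0<w<1,
\end{equation}
where the contour is a vertical line. By absolute convergence,
\begin{equation}
\label{G}
G(\beta)\equiv\sum_{P\cdot\bE>\epsilon}w(P\cdot\bE)\,e^{-\beta\cdot\bE}
=\int\frac{dz}{2\pi iz}\,e^{Nz/2+\alpha Nz^2}H(\beta_z).
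\end{equation}
Fix a small $r>0$, take $\delta=r^3$, and integrate along $\re z=r^2$. On
the segment $|\im z|\le r$ write
$H(\beta_z)=D(\beta_z)+\tilde L(\beta_z')$. In the $D$ term, move the
segment onto the other three sides of the rectangle $|\re z|\le r^2$,
$|\im z|\le r$. The pole at $z=0$ contributes $D(\beta)$. By
(\ref{bH})--(\ref{bD}), each remaining piece is at most
$C(r)N\exp N[1+e_0+O(r^3)]$, with the following values of $e_0$:
\begin{center}
\begin{tabular}{l@{\qquad}l}
\hline
piece & $e_0$\\
\hline
$H$ on the tails $|\im z|>r$ & $r^2/2-\alpha r^2$\\
$\tilde L$ on the right side & $r^2/2-r^2$\\
$D$ on the top and bottom & $r^2/2-2r^2$\\
$D$ on the left side & $-r^2/2$\\
\hline
\end{tabular}
\end{center}
All four are at most $-r^2/2$. The same argument applies to the sum
$\tilde G$ built with $P'$, if $C_1$ is chosen large enough for both. For
$r$ small enough we therefore have
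\begin{equation}
\label{GD}
G(\beta)=D(\beta)+O\big(e^{N(1-r^2/4)}\big),\qquad
\tilde G(\beta')=D(\beta)+O\big(e^{N(1-r^2/4)}\big)
\end{equation}
in a complex neighborhood of $P$ that does not depend on $c$.

It follows that $\tilde G(P'/s)-G(sP)=O(e^{N(1-r^2/4)})$ on a fixed disc
around $s=1$. By Cauchy's estimate the same holds for its derivative at
$s=1$, which is
\begin{equation}
\sum_{E=P'\cdot\bE>\epsilon}E\,w(E)e^{-E}
+\sum_{E=P\cdot\bE>\epsilon}E\,w(E)e^{-E}\;\ge\;\epsilon\,G(P).
\end{equation}
Thus $G(P)=O(e^{N(1-r^2/4)})$. The Schwarz inequality and (\ref{apriori})
extend this to nearby points,
\[
|G(\beta)|^2\le G(P)\,Z(2\re\beta-P)\le CNe^{N(2-r^2/4+C|\beta-P|)} .
\]
By (\ref{GD}), $|D|\le Ce^{N(1-r^2/9)}$ in a smaller fixed neighborhood.
Cauchy's estimate gives the same bound for the derivatives of $D$.

At real points the vacuum alone gives $L\ge e^{N(1-C|\beta-P|)}$, and the
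derivatives of $\ln(L+\tilde L)$ grow only as powers of $N$. After
shrinking the neighborhood once more, we arrive at
\begin{equation}
\label{two}
\psi(\beta)=\ln\big[L(\beta)+\tilde L(\beta')\big]+O(e^{-\gamma c}),
\qquad\gamma>0,
\end{equation}
where the error bound also holds for the first three derivatives. At
$P=(2\pi,2\pi)$ this says that the light states supply half of $Z$, which
proves the behavior seen in \cite{CKLY} for all strictly sparse spectra.

We shall use (\ref{two}) in the form
\begin{equation}
\label{pot}
\psi=\phi+\ln(1+e^u),\qquad u=\ln\frac{\tilde L(\beta')}{L(\beta)},\qquad
p=\frac{e^u}{1+e^u},
\end{equation}
where $\phi=\ln L+O(e^{-\gamma c})$, and $p$ is the probability of the
black hole phase. The sum of $e^{-\beta\cdot\bh}$ over light states is at
least $1$ at real points, and at most $B$ in modulus at complex points
near $P$. The same holds near $P'$. Consequently
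\begin{equation}
\label{U}
\phi=k(\beta_1+\beta_2)+O(1),\qquad u=kU+O(1),\qquad
U\equiv x+y-\beta_1-\beta_2,
\end{equation}
and the $O(1)$ terms have bounded derivatives.

\subsection{Extremal Line inside the Coexistence Region}

We now find which $\beta$ belongs to given mean charges. Put
\[
\bmm=\langle\bh\rangle/k=(M+1-j,\;M+1+j).
\]
The required $\beta$ is the unique stationary point of the strictly
convex function $F_c(\beta)=k^{-1}\ln\Theta(\beta)+\beta\cdot\bmm$.

Suppose first that $M>\sqrt{1+j^2}$. The classical values (\ref{xy}) then
have the form $sP'$ with $s>1$. By (\ref{hks}), $\ln\Theta(x,y)$ and its
derivatives are bounded near this point. Since
$\Theta(\beta)=e^{kU}\Theta(x,y)$, the function $F_c$ tends uniformly to
$U+\beta\cdot\bmm$ there. The limit has a strict minimum at the classical
point, so $\beta$ tends to its classical value.

Suppose next that $|j|-1<M<\sqrt{1+j^2}$. Define $P=(a,b)$ on the
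Hawking-Page line, and a number $p_0$, by
\begin{equation}
\label{p0}
\frac ab=\frac{M+1+j}{M+1-j},\qquad
p_0=\frac{(M+1)^2-j^2}{2(M+1)} .
\end{equation}
The inequalities on $M$ give $0<p_0<1$, and one checks that
\[
\bmm=p_0(a+b)(1/a,1/b)=-p_0\nabla U(P).
\]
By (\ref{pot}) and (\ref{U}), $F_c$ tends uniformly near $P$ to
\[
\max(0,U)+\beta\cdot\bmm\;\ge\;p_0U+\beta\cdot\bmm .
\]
The right side is strictly convex and stationary at $P$, where the two
sides agree. So $P$ is a strict minimum of the limit, and $\beta\to P$.
The equation $\nabla F_c=0$ reads $\bmm=-p\nabla U+O(1/c)$, whence
$p\to p_0$.

This entire region of the $(M,j)$ plane thus collapses onto the
Hawking-Page line. The extremal line lies in its interior, with
$p_0=(2M+1)/(2M+2)$. So does the segment $M=1$, $0<J\le l$, along which
the curvature and the effective dimension were plotted in \cite{CC}.

\section{Thermodynamic Curvature}

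\subsection{Semiclassical Limit}

For $M>\sqrt{1+j^2}$ we apply (\ref{lin}) with $f=kx$, $\bar f=ky$ and
$\varphi=\ln\Theta(x,y)$. Then $v=2kx$, $\bar v=2ky$,
$\lambda=\bar\lambda=3$ and $\delta=O(1/c)$, so that
\begin{equation}
\label{btzphase}
\Re=\frac{216}{c^2}\,(1+x\partial_x+y\partial_y)\,
\partial_x\partial_y\ln\Theta(x,y)+O(c^{-3}).
\end{equation}
This proves the first line of (\ref{main}).

Near the Hawking-Page line we use (\ref{pot}), at points where
$|u|=O(\ln c)$. The derivative of $U$ along $n=(\beta_1,\beta_2)$ is
$U-2(x+y)$, and its derivative along $(\beta_1,-\beta_2)$ is $\omega U$.
We can therefore choose a vector
\[
t=(\beta_1,-\beta_2)+O\big((1+|u|)/c\big)\,n
\]
such that $u_t=0$ at the point of evaluation. Up to errors $O(1+|u|)$,
\begin{equation}
\label{uder}
u_n=-S,\quad u_{nn}=u_{tt}=S,\quad u_{nt}=-\omega S,\quad
u_{ntt}=-3S,\quad u_{ttt}=3\omega S .
\end{equation}
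Also $\phi_{tt}=\sigma+O((1+|u|)/c)$, where $\sigma$ is the variance of
$\beta_1h-\beta_2\bar h$ in the ensemble of light states. This variance
is bounded. It is also bounded away from zero, because the states $(0,0)$
and $(2,0)$ each have probability at least $e^{-2\beta_1}/B$ in that
ensemble.

Write $q=p(1-p)$, $Q=qS^2$ and $m=1+pS$. Differentiation of (\ref{pot})
gives
\begin{equation}
\label{table}
\begin{aligned}
\psi_{nn}&=qu_n^2+pu_{nn}+O(1), &\quad
\psi_{nnn}&=q(1-2p)u_n^3+O(Q+m),\\
\psi_{nt}&=pu_{nt}+O(1), &
\psi_{nnt}&=O(Q+m),\\
\psi_{tt}&=pu_{tt}+\phi_{tt}, &
\psi_{ntt}&=qu_nu_{tt}+pu_{ntt}+O(1),\\
&& \psi_{ttt}&=pu_{ttt}+O(1).
\end{aligned}
\end{equation}
Consider the range $C_0/S^2\le p\le1-C_0/S$, with $C_0$ a large constant.
There $m/Q$ is small, $Q\le mS$, and $\psi_{tt}$ is comparable to $m$. Of
the six terms in the determinant (\ref{det}), all except
$\psi_{tt}\psi_{nnn}\psi_{ntt}$ and $-\psi_{nn}\psi_{ntt}^2$ are
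$O(m^2QS)$. We obtain
\begin{align}
2g^2\Re&=q^2u_n^4u_{tt}\big[(1-2p)\psi_{tt}-qu_{tt}\big]+O(m^2QS),\\
g&=qu_n^2\psi_{tt}\,\big[1+O(m/Q)\big].
\end{align}
In the quotient, each error contributes $O(S/Q)$. Using the identity
\[
u_{tt}\big[(1-2p)\psi_{tt}-qu_{tt}\big]
=\phi_{tt}(\phi_{tt}+u_{tt})-\psi_{tt}^2
\]
and then (\ref{uder}), we find
\begin{equation}
\label{coex}
\Re=-\frac12+\frac{\sigma S}{2(\sigma+pS)^2}
+O\Big(\frac{1+|u|}{p(1-p)S}\Big).
\end{equation}
At fixed $(M,j)$ in the coexistence region, $p\to p_0\in(0,1)$ and $u$
stays bounded. Hence $\Re=-1/2+O(1/c)$, which completes the proof of
(\ref{main}).

The constant has a simple geometrical origin. The leading terms of
(\ref{table}) form the line element
\begin{equation}
\frac{dp^2}{p(1-p)}+p\,d\ell^2
=d\vartheta^2+\sin^2\frac{\vartheta}{2}\,d\ell^2,
\qquad p=\sin^2\frac{\vartheta}{2},
\end{equation}
where $d\ell$ is the classical thermodynamic length of the black hole
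along the Hawking-Page line. This is locally a sphere of radius two, as
for the Fisher metric of a trinomial distribution \cite{Kass}. The point
is that the fluctuations along the line are of order $c$ in the black
hole phase, but only of order one in thermal AdS.

Equation (\ref{coex}) also describes the AdS end of the transition. The
curvature changes sign at $p\simeq\sqrt{\sigma/S}$. For
$S^{-2}\ln S\ll p\ll S^{-1}$ it reaches the value
\begin{equation}
\label{peak}
\Re\simeq\frac{S}{2\sigma},
\end{equation}
which diverges linearly with $c$. In the $(M,j)$ plane this window
shrinks to the AdS point $(-1,0)$.

At the black hole end, let $c\to\infty$ with $\rho=(1-p)S$ fixed. Then
$\psi_{nnn}\simeq\rho S^2$, while the other entries of (\ref{table}) are
$O(S)$. Therefore
\begin{align*}
2g^2\Re&\simeq\psi_{nnn}(\psi_{tt}\psi_{ntt}-\psi_{nt}\psi_{ttt})
\simeq-\rho\,(\rho+3-3\omega^2)S^4,\\
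g&\simeq(\rho+1-\omega^2)S^2,
\end{align*}
and the curvature tends to
\begin{equation}
\label{cross}
\Re=-\frac{\zeta(\zeta+3)}{2(\zeta+1)^2},\qquad
\zeta=\frac{(1-p)S}{1-\omega^2}.
\end{equation}
This function does not depend on the spectrum. It joins the two values in
(\ref{main}), passing through the minimum $-9/16$ at $\zeta=3$.

\subsection{Large Black Holes at Fixed Central Charge}

We now fix the model and make the black hole large. Sparseness is no
longer assumed, and constants may depend on the model.

For large $x$ and $y$, $\ln\Theta(x,y)$ is an absolutely convergent
series $\sum A(h,\bar h)e^{-hx-\bar hy}$. Its exponents are finite sums
of weights, and they have no accumulation point. Absorb the terms with
$h\bar h=0$, together with $kx$ and $ky$, into $f$ and $\bar f$, and call
the rest $\varphi$. If $\varphi\not\equiv0$, then on all but countably
many rays $y/x={\rm const}$ a single term dominates $\varphi$ and its
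derivatives. Along such a ray (\ref{lin}) gives
\begin{equation}
\label{ray}
\Re\simeq-\frac{216}{c^2}\,A(h,\bar h)\,h\bar h\,
(hx+\bar hy-1)\,e^{-hx-\bar hy}\ne0 .
\end{equation}
If $\varphi\equiv0$, then $\psi$ is additive everywhere by analyticity.
Since $\Re$ is also analytic, {\em the curvature vanishes on an open set
if and only if} $Z=Z_1(\beta_1)Z_2(\beta_2)$. This holds for every model
of section III\,A, with any $c>0$.

To fix the sign and to approach extremality, assume $c\ge13$ and a twist
gap: every nonvacuum Virasoro primary has $h>0$ and $\bar h\ge\tau>0$.
Fix $\Lambda>k/\tau$, and let
\begin{equation}
\label{region}
y\to\infty\quad\text{with}\quad xy\ge4\pi^2\Lambda .
\end{equation}
The last condition means $r_+^2-r_-^2\ge\Lambda l^2$, and it allows
$T\to0$. Vacuum dominance in such limits is known \cite{GMT,PQ}. The
vacuum term is flat, however, so we need the correction to it with a
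controlled relative error.

The Virasoro characters for $c>1$ give
\begin{equation}
Z=\chi(x)\chi(y)(1+W),\qquad
\chi(x)=e^{kx}\prod_{n\ge2}\frac1{1-e^{-nx}},\qquad
W=\sum e^{-X-Y}.
\end{equation}
The last sum runs over the nonvacuum primaries and over $n,\bar n\ge0$,
with $X=(h+n)x$ and $Y=(\bar h+\bar n)y$. We take $f=\ln\chi(x)$,
$\bar f=\ln\chi(y)$ and $\varphi=\ln(1+W)$. The modular transformation of
the Dedekind function and the product formula for $\sinh(x/2)$ give, up
to a constant,
\begin{equation}
\label{f}
f=\frac{c-13}{24}\,x+\frac32\ln x+\frac{\beta_1}{24}
+\sum_{n\ge1}\Big[\ln\Big(1+\frac{x^2}{4\pi^2n^2}\Big)
-\ln(1-e^{-n\beta_1})\Big].
\end{equation}
As $\beta_1\to\infty$ this grows like $\beta_1/24$, whereas
$\ln\chi(\beta_1)$ grows like $k\beta_1$. The vacuum term alone is thus
not modular invariant, and $W\ne0$.

Every term of (\ref{f}) contributes nonnegatively to $f_{11}$ and
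$f_{111}$. For the first term in the bracket the contributions are
$2s(3-2s)$ and $4s(6-9s+4s^2)$, where $s=x^2/(x^2+4\pi^2n^2)$. The second
term is a positive sum of decaying exponentials in $\beta_1$. Hence
$v\ge3/2$ and $v\lambda\ge3$. For small $x$,
\begin{equation}
\label{smallx}
v=\tfrac32+2kx+O(x),\qquad v\lambda=3+6kx+O(x),
\end{equation}
with remainders independent of $c$. For large $x$ we have $v=2kx$ and
$\lambda=3$ up to exponentially small terms. So $\lambda$ stays between
two positive constants for all $x>0$.

The terms of $W$ belong to distinct states of the model with right weight
at least $\tau$. For fixed $0<\nu<1$ and large $y$ this gives
\[
W(\nu x,\nu y)\le e^{-\tau(\nu y-2\pi)}\,\Theta(\nu x,2\pi).
\]
Moreover $\Theta(s,2\pi)\le Ce^{4\pi^2k/s}$ for all $s>0$, by
monotonicity when $s\ge2\pi$ and by (\ref{mod}) otherwise. In the region
(\ref{region}) it follows that
\begin{equation}
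\label{tail}
\sum(1+X+Y)^3e^{-X-Y}\le CW(\nu x,\nu y)
\le C\exp\Big[-\Big(\nu\tau-\frac{k}{\nu\Lambda}\Big)y\Big].
\end{equation}
For $\nu$ close to one the right side is $Ce^{-\gamma y}$ with
$\gamma>0$. Thus (\ref{lin}) applies with $\delta=O(e^{-\gamma y})$.

Let $\Sigma=\sum XY(X+Y)e^{-X-Y}$. Since $Y\ge\tau y\ge1$, the
derivatives $W_1$, $W_{11}$, $W_{12}$, $W_{112}$ and $W_{122}$ are all
$O(\Sigma)$. Every nonlinear term in $\varphi_{12}$, $\varphi_{112}$ or
$\varphi_{122}$ contains one of them, times another factor bounded by
(\ref{tail}). We may therefore replace $\varphi$ by $W$ in the numerator
of (\ref{lin}), with a total error $O(\Sigma e^{-\gamma y})$. The result
is
\begin{equation}
\label{uniform}
\Re=-\frac{1+O(e^{-\gamma y})}{2v\bar v}\sum XY
\big[\bar\lambda(X-2)+\lambda(Y-2)+\lambda\bar\lambda\big]e^{-X-Y},
\end{equation}
uniformly in the region (\ref{region}). The error is a relative one
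because, for large $y$, each bracket exceeds a fixed positive multiple of
$X+Y$. For the same reason the curvature is strictly negative.

For $J=0$ the leading exponential is $e^{-2\pi r_+\Delta/l}$, where
$\Delta$ is the lowest nonvacuum primary dimension. The exponent is the
boundary circumference $2\pi l$ divided by the thermal screening length
$1/(2\pi T\Delta)$. There is no term that falls off as a power of the
mass. The curvature found in \cite{SST} belongs to a different potential,
the corrected microcanonical entropy.

\subsection{Effective Dimension near Extremality}

Suppose further that the lowest twist is isolated, as one expects when
the bulk contains a light matter field. That is, a finite number
$n_0\ge1$ of primaries have $\bar h=\tau$, and all other nonvacuum
primaries have $\bar h\ge\tau+\tau'$, where $0<\tau'\le\min(\tau,1)$.
Take $\Lambda>k/\tau'$. The estimate (\ref{tail}), with $\tau+\tau'$ in
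place of $\tau$, shows that the terms with $Y>\tau y$ sum to
$O(e^{-(\tau+\gamma')y})$ for some $\gamma'>0$.

For each of the $n_0$ leading primaries and small $x$,
\[
\sum_nXe^{-X}=\frac{1+O(x)}{x},\qquad\sum_nX^2e^{-X}=O(1/x).
\]
Inserting these sums and (\ref{smallx}) into (\ref{uniform}), we obtain
\begin{equation}
\label{near}
\Re=-n_0\tau^2\,y\,e^{-\tau y}\;
\frac{3(1+2\theta)}{\theta(3+4\theta)^2}\;
\big[1+O(x)+O(1/y)\big],\qquad\theta=kx\simeq\pi^2l^2T .
\end{equation}
The constant in the $O(x)$ term depends only on the weights of the
leading primaries. At large $c$, and $y$ large enough, the formula thus
covers both $\theta\ll1$ and $\theta\gg1$. The dividing temperature
$\theta\sim1$ is the scale at which the Schwarzian mode becomes strongly
coupled \cite{GMT}. (Its effect on the thermodynamic curvature of charged
black holes was studied in \cite{SMB}.)

Cai and Cho extract a dimension from $\Re\propto\xi^{\bar d}$, with the
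correlation length $\xi\propto1/T$. If we adopt this interpretation,
$\bar d$ is minus the logarithmic slope of the function of $\theta$ in
(\ref{near}),
\begin{equation}
\label{dim}
\bar d=1+\frac{2\theta(1+4\theta)}{(1+2\theta)(3+4\theta)} .
\end{equation}
It tends to two above the Schwarzian scale and to one below it, and it is
never less than one.

\section{Discussions}

We have determined the Ruppeiner curvature of the BTZ black hole from the
partition function of its statistical model. The flat geometry of
\cite{ABP} is the correct semiclassical limit above the Hawking-Page
curve $M=\sqrt{1+j^2}$. Below that curve the limit has constant curvature
$-1/2$, whatever the strictly sparse light spectrum may be. The limiting
geometry has no singularity on the extremal line, so it gives no sign of
a critical point there. The large curvature (\ref{peak}) appears instead
where black holes first begin to compete with thermal AdS.

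The ensemble matters for this statement. The Gibbs state with mean
charges $M=|j|$ is a mixture of thermal AdS and a nonextremal black hole.
It is not a single extremal black hole with sharp charges. Near-extremal
black holes dominate the Gibbs ensemble only when they are large, and for
them the relevant results are (\ref{uniform}) and (\ref{near}).

In that regime the law $|\Re|\propto1/T$ and the value $\bar d=1$
proposed in \cite{CC} do reappear, but as quantum effects below the
Schwarzian scale. The coefficient is exponentially small, and the
curvature stays small throughout the region (\ref{region}). Its sign is
that of a Bose gas. The sign puzzle raised in \cite{CC} therefore does
not arise for the complete metric.

Finally, the hypotheses should be kept in mind. The factorization
criterion holds for every unitary modular invariant CFT with a discrete
spectrum. Equations (\ref{main}) and (\ref{uniform}) need strict
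sparseness and a twist gap, respectively. The spectra of \cite{CLM} have
both properties, although they are not known to come from complete CFTs.
Equation (\ref{near}) needs an isolated lowest twist in addition, and we
know no explicit model with this property. Symmetric orbifolds saturate
the HKS bound \cite{HKS}, so they are not covered by (\ref{main}). Their
curvature in the coexistence region is not determined here.

\begin{thebibliography}{99}
\bibitem{Bek} J. D. Bekenstein, Phys. Rev. D {\bf 7}, 2333 (1973).
\bibitem{Haw} S. W. Hawking, Commun. Math. Phys. {\bf 43}, 199 (1975).
\bibitem{Rup} G. Ruppeiner, Phys. Rev. A {\bf 20}, 1608 (1979);
Rev. Mod. Phys. {\bf 67}, 605 (1995).
\bibitem{BTZ} M. Ba\~nados, C. Teitelboim and J. Zanelli,
Phys. Rev. Lett. {\bf 69}, 1849 (1992).
\bibitem{BH} J. D. Brown and M. Henneaux,
Commun. Math. Phys. {\bf 104}, 207 (1986).
\bibitem{Stro} A. Strominger, JHEP {\bf 02}, 009 (1998).
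\bibitem{CC} R.-G. Cai and J.-H. Cho, hep-th/9803261.
\bibitem{ABP} J. E. \AA man, I. Bengtsson and N. Pidokrajt,
Gen. Rel. Grav. {\bf 35}, 1733 (2003), gr-qc/0304015.
\bibitem{SST} T. Sarkar, G. Sengupta and B. N. Tiwari, hep-th/0606084.
\bibitem{QS} H. Quevedo and A. S\'anchez, arXiv:0811.2524.
\bibitem{GB} A. Ghosh and C. Bhamidipati, arXiv:2001.10510.
\bibitem{HKS} T. Hartman, C. A. Keller and B. Stoica, arXiv:1405.5137.
\bibitem{DPQ} I. Dey, S. Pal and J. Qiao, arXiv:2410.18174.
\bibitem{PR} S. Pal and G. Rogelberg, arXiv:2611.11594.
\bibitem{CKLY} S. Collier, P. Kravchuk, Y.-H. Lin and X. Yin,
arXiv:1702.00423.
\bibitem{BR} D. C. Brody and A. Ritz, cond-mat/9903168.
\bibitem{JM} H. Janyszek and R. Mruga{\l}a,
Phys. Rev. A {\bf 39}, 6515 (1989).
\bibitem{HP} S. W. Hawking and D. N. Page,
Commun. Math. Phys. {\bf 87}, 577 (1983).
\bibitem{CLM} C.-M. Chang, R. Liu and W.-J. Ma, arXiv:2609.39930.
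\bibitem{Kass} R. E. Kass, Statist. Sci. {\bf 4}, 188 (1989).
\bibitem{GMT} A. Ghosh, H. Maxfield and G. J. Turiaci, arXiv:1912.07654.
\bibitem{PQ} S. Pal and J. Qiao, arXiv:2307.02587.
\bibitem{SMB} A. Singh, P. Mukherjee and C. Bhamidipati,
arXiv:2307.11641.
\end{thebibliography}
\end{document}
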